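\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}

\subjclass[2020]{14R10, 37F10}
\title[Affine-triangular automorphisms: a short proof]{A short computation of the dynamical degrees of affine-triangular automorphisms of $\A^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and van Santen determined the dynamical degrees of the affine-triangular automorphisms of $\A^3$ of degree at most $d$, over any field. We give a short elementary proof of their theorem. After a single explicit conjugation of a permutation-triangular automorphism, its dynamical degree can be read off from one polynomial in two variables. We also give a self-contained proof of their theorem on the realisation of weak Perron numbers.
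\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dynamical degrees of affine-triangular automorphisms}
Let $\kk$ be any field, and let $\NN=\{0,1,2,\ldots\}$. An automorphism $f=(f_1,\ldots,f_n)$ of $\A^n=\A^n_\kk$ has degree $\deg(f)=\max_i\deg(f_i)$ and \emph{dynamical degree}
\[
\lambda(f)=\lim_{r\to\infty}\deg(f^r)^{1/r}\ge 1 .
\]
As the degree is submultiplicative, this limit exists and is invariant under conjugation in $\Aut(\A^n)$. We call $f$ \emph{affine} if $\deg(f)=1$, and \emph{triangular} if $f_i\in\kk[x_1,\ldots,x_i]$ for all $i$. We call it \emph{affine-triangular} if $f=A\circ\tau$ with $A$ affine and $\tau$ triangular, and \emph{permutation-triangular} if $A$ can be taken to be a permutation of the coordinates. The coordinates of $\A^3$ are written $x,y,z$.

For $a,b,c\in\NN$ and $d\ge1$, put
\[
\theta(a,b,c)=\frac{a+\sqrt{a^2+4bc}}{2},\qquad
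\Lambda_d=\{\theta(a,b,c)\mid a+b\le d,\ c\le d\}\setminus\{0\}.
\]
Our purpose is to give a simple proof of the following result.

\begin{maintheorem}[{Blanc--van Santen \cite[Theorem 1]{BvS}}]\label{Thm:Main}
Over any field and for any $d\ge1$, the dynamical degrees of the affine-triangular automorphisms of $\A^3$ of degree at most $d$ are exactly the elements of $\Lambda_d$. Whenever $\theta(a,b,c)\neq0$, both
\[
(z+x^ay^b,\ y+x^c,\ x)\quad\text{and}\quad(z+x^ay^{bc},\ x,\ y)
\]
have dynamical degree $\theta(a,b,c)$.
\end{maintheorem}

The other theorem of \cite{BvS} then takes little extra work, so we prove it too. It concerns \emph{weak Perron numbers}, that is, real algebraic integers $\lambda\ge1$ all of whose Galois conjugates have modulus at most $\lambda$.

\begin{maintheorem}[{Blanc--van Santen \cite[Theorem 2]{BvS}}]\label{Thm:Perron}
For every weak Perron number $\lambda$, there are $n\ge1$ and an affine-triangular $f\in\Aut(\A^n)$ with $\lambda(f)=\lambda$. The smallest such $n$ is
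\begin{enumerate}
\item $2$, if $\lambda$ is an integer bigger than $1$;
\item $3$, if $\lambda$ is quadratic with a negative conjugate;
\item $4$, if $\lambda$ is quadratic with a positive conjugate.
\end{enumerate}
\end{maintheorem}

\subsection{Results in the literature}
Dynamical degrees of plane automorphisms are integers (see \cite{FM}). In characteristic zero, those of automorphisms of $\A^3$ are algebraic of degree at most six, by work of Dang and Favre \cite{DF}. Abboud and Xie \cite{AX} have recently extended that method to other affine varieties. These general results do not determine which numbers occur.

Theorem~\ref{Thm:Main} is deduced in \cite{BvS} from a theory valid in all dimensions. One considers all exponent matrices obtained by choosing a monomial in each component of $f$. The proof then has four main steps.
\begin{enumerate}
\item A ``maximal eigenvector'' for this family is constructed, using the Perron--Frobenius theorem, a generic perturbation and compactness \cite[\S3]{BvS}. It serves as a system of weights for the variables.
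\item Vanishing weights are handled by an algebraic form of the Dinh--Nguy\^en product formula \cite[\S2.4]{BvS}.
\item The weighted leading parts that have an iterate with a constant component are classified \cite[Lemma 4.3.2]{BvS}.
\item These degenerate cases are removed by a descent, made of successive conjugations that are shown not to raise the degree \cite[Lemma 4.3.3]{BvS}.
\end{enumerate}
That theory has further applications, which we do not reprove, and Shao and Sun \cite{SS} build on it in dimension four. We know of no other earlier proof of Theorem~\ref{Thm:Main}.

\subsection{Description of the method}
Our proof needs none of these four steps. For $F\in\kk[x,y]$ and $c\in\NN$, define
\[
\theta_c(F)=\max\bigl(\{1\}\cup\{\theta(a,b,c)\mid x^ay^b\text{ occurs in }F\}\bigr).
\]
We agree that the zero polynomial has ordinary degree $0$. In \S\ref{Sec:Weights} we prove the next formula by writing down suitable weights.

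\begin{mainproposition}\label{Prop:Formula}
Let $f=(\xi z+F(x,y),\ \eta y+G(x),\ f_3)\in\Aut(\A^3)$, with $\xi,\eta\in\kk$, and let $c=\deg(G)$. Then $\lambda(f)=\theta_c(F)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $f_3\in\kk[x]$ has degree $1$;
\item[(ii)] $f_3\in\kk[y]$ has degree $1$, and $c=1$;
\item[(iii)] $\xi=0$ and $f_3=\zeta z+H(x,y)$ with $\zeta\in\kk^*$.
\end{enumerate}
\end{mainproposition}

There are six families of permutation-triangular automorphisms of $\A^3$. Three already have one of these shapes, and each of the others acquires one after a single conjugation. In one family, this conjugation may raise the degree from $d$ to $d^2$. The main point is that this does no harm: only the monomial that determines the dynamical degree has to be bounded. This is done in the following statement, which replaces the classification and the descent.

\begin{mainproposition}\label{Prop:Bound}
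Let $d\ge 1$, $p\in\kk[x]$, $Q\in\kk[x,y]$ and $Y=\gamma y+p(x)$ with $\gamma\in\kk^*$. If $p$ and $Q(Y,x)-p(Y)$ have degree at most $d$, then $\theta_1(Q)\in\Lambda_d$.
\end{mainproposition}

Proposition~\ref{Prop:Bound} and Theorem~\ref{Thm:Main} are proven in \S\ref{Sec:Three}, and Theorem~\ref{Thm:Perron} in \S\ref{Sec:Perron}.

Several ingredients are borrowed, and are reproved here. Lemma~\ref{Lem:Weights} is the easy part of \cite[Lemma 2.6.1]{BvS}, Lemma~\ref{Lem:Bruhat} is \cite[Proposition 4.1.1]{BvS}, and the automorphisms that realise the values in both theorems are the ones constructed in \cite{BvS}. For the shift-like maps $(z+F(x,y),x,y)$, Proposition~\ref{Prop:Formula} is an unpublished formula of Jonsson (see \cite[\S4.2]{BvS}). Conjugations like those of Lemma~\ref{Lem:Table} are performed one monomial at a time in \cite{BvS}, and all at once in \cite[\S3.1]{SS}, where no degree bound is sought. Lemma~\ref{Lem:Lind} is a weak form of a theorem of Lind \cite{Lind}. Our contribution is the uniform proof of Proposition~\ref{Prop:Formula}, together with Proposition~\ref{Prop:Bound}.

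\section{Weighted degrees and the proof of Proposition~\ref{Prop:Formula}}\label{Sec:Weights}

\subsection{Bounds given by a choice of weights}
Given $\mu\in(\RR_{\ge0})^n$, the \emph{weight} of the monomial $x_1^{a_1}\cdots x_n^{a_n}$ is $\sum a_i\mu_i$. We write $\deg_\mu(P)$ for the largest weight of a monomial occurring in $P$, and set $\deg_\mu(0)=-\infty$.

\begin{lemma}\label{Lem:Weights}
Let $f\in\Aut(\A^n)$, $\mu\in(\RR_{\ge0})^n$ and $t\ge1$ satisfy $\deg_\mu(f_i)\le t\mu_i$ for all $i$. Let $g_i$ be the sum of the terms of $f_i$ of weight $t\mu_i$, and let $g=(g_1,\ldots,g_n)$.
\begin{enumerate}
\item If all $\mu_i$ are positive, then $\lambda(f)\le t$.
\item If $\mu_1>0$ and the first component $(g^r)_1$ of $g^r$ is non-zero for all $r\ge1$, then $\lambda(f)\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is a monomial of weight $w$, then all terms of $M\circ g$ have weight $tw$, and all terms of $M\circ f-M\circ g$ have smaller weight. As $f^{r+1}=f^r\circ f$, induction on $r$ shows that all terms of $(g^r)_i$ have weight $t^r\mu_i$, and that
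\[
(f^r)_i=(g^r)_i+(\text{terms of weight}<t^r\mu_i).
\]
This gives $\deg(f^r)\cdot\min_i\mu_i\le t^r\max_i\mu_i$ in (1), and $\deg(f^r)\cdot\max_i\mu_i\ge t^r\mu_1$ in (2). Now take $r$-th roots.
\end{proof}

\subsection{Explicit weights in dimension three}
The roots of $t^2-at-bc$ are $\theta(a,b,c)$ and a number $\le0$. For $t>0$, the number $t^2-(at+bc)$ therefore has the sign of $t-\theta(a,b,c)$. Writing $\theta=\theta_c(F)$, we obtain
\begin{equation}\label{Eq:Theta}
\deg_{(t,c)}(F)<t^2\ \text{ if }t>\theta,\qquad\qquad
\deg_{(\theta,c)}(F)=\theta^2\ \text{ if }\theta>1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:Formula}]
Put $\theta=\theta_c(F)$. Suppose that $t>1$ and $s\ge c$ are real numbers such that
\begin{equation}\label{Eq:Admissible}
\deg_{(t,s)}(F)\le t^2,\qquad\text{and moreover $s\le t$ in case (ii).}
\end{equation}
Let $\mu=(t,s,m)$, where $m=1$ in cases (i) and (ii), and $m=\max\{1,\deg_{(t,s)}(H)\}$ in case (iii). Then $\deg_\mu(\xi z)<t^2$, and
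\[
\deg_\mu(f_1)\le t^2,\qquad \deg_\mu(f_2)\le\max\{s,ct\}\le ts,\qquad \deg_\mu(f_3)\le tm .
\]
So Lemma~\ref{Lem:Weights} applies to $f$, $\mu$ and $t$.

\emph{Upper bound.} Let $t>\theta$. By \eqref{Eq:Theta}, condition \eqref{Eq:Admissible} holds for $s$ slightly bigger than $c$. All weights are then positive, so $\lambda(f)\le t$. Hence $\lambda(f)\le\theta$.

\emph{Lower bound.} We may assume $\theta>1$, and we take $(t,s)=(\theta,c)$. By \eqref{Eq:Theta}, condition \eqref{Eq:Admissible} holds, and $g_1$ is a non-zero element of $\kk[x,y]$ whose terms have weight $\theta^2$. There are three possibilities.
\begin{itemize}
\item If $c=0$, then $y$ has weight $0$, so $g_1\notin\kk[y]$, whereas $g_2=f_2\in\kk[y]\setminus\kk$.
\item If $c\ge1$ and $g_1\notin\kk[x]$, we note that $g_2\in\kk[x]\setminus\kk$, as it is the leading term of $G$.
\item Otherwise, $g_1\in\kk[x]\setminus\kk$.
\end{itemize}
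In the first two, $g_1$ and $g_2$ are algebraically independent, so $P\mapsto P\circ g$ is an injective endomorphism of $\kk[x,y]$. In the third, it is an injective endomorphism of $\kk[x]$. Thus $(g^r)_1=x\circ g^r$ is never zero, and $\lambda(f)\ge\theta$.
\end{proof}

\section{Automorphisms of $\A^3$ and the proof of Theorem~\ref{Thm:Main}}\label{Sec:Three}

\subsection{Reduction to permutation-triangular automorphisms}
Write $R_i=\kk[x_1,\ldots,x_i]$. Recall that a triangular automorphism $\tau$ satisfies $\tau_i\in\kk^*x_i+R_{i-1}$. Indeed, $R_i$ is algebraic over $\kk[\tau_1,\ldots,\tau_i]$, which is algebraically closed in $\kk[\tau_1,\ldots,\tau_n]=R_n$. So $R_i=\kk[\tau_1,\ldots,\tau_i]$ for all $i$. Hence $R_{i-1}[x_i]=R_{i-1}[\tau_i]$, which forces the stated form.

\begin{lemma}\label{Lem:Bruhat}
An affine-triangular automorphism of $\A^n$ has a permutation-triangular conjugate of the same degree.
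\end{lemma}

\begin{proof}
Translations are triangular, so the automorphism can be written $f=L\circ\tau$ with $L\in\GL_n(\kk)$ and $\tau$ triangular. Gaussian elimination (the Bruhat decomposition) gives $L=B\sigma B'$, where $B,B'$ are lower triangular and $\sigma$ is a permutation matrix. Then $B^{-1}\circ f\circ B=\sigma\circ(B'\circ\tau\circ B)$ is as required.
\end{proof}

\subsection{The six families}
The components of a permutation-triangular automorphism $f$ of $\A^3$ are, in some order,
\[
X=\alpha x+\beta,\qquad Y=\gamma y+p(x),\qquad Z=\delta z+q(x,y),
\]
with $\alpha,\gamma,\delta\in\kk^*$ and $\beta\in\kk$. Put $c=\deg(p)$. Since $\kk[X]=\kk[x]$ and $\kk[Y,x]=\kk[x,y]$, we can define polynomials $P$ and $Q$ by
\[
P(X)=p(x),\qquad Q(Y,x)=\gamma q(x,y)+p(Y).
\]
Note that $\deg(P)=c$.

\begin{lemma}\label{Lem:Table}
The dynamical degree of $f$ is given by the following table.
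\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|}
\hline
f&\lambda(f)\\
\hline
(X,Y,Z)&\theta_c(X)=1\\
(Y,X,Z)&\theta_1(Y)=\max\{1,c\}\\
(Z,Y,X)&\theta_c(q)\\
(X,Z,Y)&\theta_0\bigl(q(y,x)+\delta P(y)\bigr)\\
(Z,X,Y)&\theta_1\bigl(q(x,y)+\delta P(y)\bigr)\\
(Y,Z,X)&\theta_1(Q)\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
The first two rows fall under case (iii) of Proposition~\ref{Prop:Formula}, and the third under case (i). For the others, consider the following automorphisms $\varphi$ and $f'$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
f&\varphi&f'\\
\hline
(X,Z,Y)&(y,\ x,\ z-P(x))&(\delta z+q(y,x)+\delta P(y),\ \alpha y+\beta,\ \gamma x)\\
(Z,X,Y)&(x,\ y,\ z-P(y))&(\delta z+q(x,y)+\delta P(y),\ \alpha x+\beta,\ \gamma y)\\
(Y,Z,X)&(Y,\ x,\ z)&(\gamma\delta z+Q(x,y),\ x,\ \alpha y+\beta)
\end{array}
\]
We have $\varphi\circ f=f'\circ\varphi$: both sides equal $(Z,X,\gamma y)$ in the first two lines, and $(\gamma Z+p(Y),Y,X)$ in the last. So $\lambda(f)=\lambda(f')$, and Proposition~\ref{Prop:Formula} applies to $f'$, through cases (i), (ii) and (ii) respectively.
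\end{proof}

\subsection{Bounding the exponents}

\begin{proof}[Proof of Proposition~\ref{Prop:Bound}]
Put $\theta=\theta_1(Q)$, $c=\deg(p)$ and $R=Q(Y,x)-p(Y)$. Since $\theta(a,0,0)=a$, the set $\Lambda_d$ contains $1,\ldots,d$. We may thus assume that $\theta>1$ and $\theta\neq c$. By \eqref{Eq:Theta}, every monomial $x^iy^j$ of $Q$ satisfies
\[
i\theta+j\le\theta^2,
\]
with equality for at least one of them, say $x^ay^b$. Then $\theta=\theta(a,b,1)$, so it suffices to show that $a+b\le d$.

Suppose that $c<\theta$, and give $x$ and $y$ the weights $1$ and $\theta$. Then $Y$ is the sum of $\gamma y$ and terms of smaller weight, and the terms of $p(Y)$ have weight at most $c\theta<\theta^2$. Hence
\[
R=Q(\gamma y,x)+(\text{terms of weight}<\theta^2).
\]
So $y^ax^b$, which has weight $\theta^2$, occurs in $R$. This gives $a+b\le d$.

Suppose that $c>\theta$. Then $\deg(Y)=c$, and for every monomial $x^iy^j$ of $Q$,
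\[
\deg(Y^ix^j)=ic+j\le\frac{c}{\theta}\,(i\theta+j)\le c\theta<c^2=\deg(p(Y)).
\]
Hence $d\ge\deg(R)=c^2>\theta^2=a\theta+b\ge a+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $f\in\Aut(\A^3)$ be affine-triangular of degree at most $d$. By Lemma~\ref{Lem:Bruhat}, we may assume that $f$ is one of the maps of Lemma~\ref{Lem:Table}, with $p$ and $q$ of degree at most $d$. In the first five rows, $\lambda(f)$ has the form $\theta_e(F)$ with $e\le d$ and $\deg(F)\le d$, so it lies in $\Lambda_d$ by definition. In the last row, $\lambda(f)\in\Lambda_d$ by Proposition~\ref{Prop:Bound}, because $Q(Y,x)-p(Y)=\gamma q$.

Conversely, suppose that $\theta(a,b,c)\ne0$. Then $a\ge1$ or $bc\ge1$, so $\theta(a,b,c)\ge1$. By cases (i) and (ii) of Proposition~\ref{Prop:Formula}, the two automorphisms of the statement have dynamical degrees $\theta_c(x^ay^b)$ and $\theta_1(x^ay^{bc})$, and both numbers equal $\theta(a,b,c)$. The first automorphism is permutation-triangular of degree $\max\{1,a+b,c\}$, so every element of $\Lambda_d$ is attained in degree at most $d$.
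\end{proof}

\section{Weak Perron numbers and the proof of Theorem~\ref{Thm:Perron}}\label{Sec:Perron}

\subsection{Automorphisms given by a positive eigenvector}

\begin{lemma}\label{Lem:Double}
Let $\lambda>1$ and $v_1,\ldots,v_n>0$ be real numbers, with $n\ge1$, such that
\begin{equation}\label{Eq:Eigen}
\lambda v_i=\sum_{j=1}^n a_{ij}v_j\quad(1\le i\le n)\qquad\text{for some }a_{ij}\in\NN .
\end{equation}
Then some permutation-triangular automorphism of $\A^{2n}$ has dynamical degree $\lambda$.
\end{lemma}

\begin{proof}
Use coordinates $x_1,\ldots,x_n,y_1,\ldots,y_n$. Put $M_i=\prod_jx_j^{a_{ij}}$ and
\[
f=(y_1+M_1,\ldots,y_n+M_n,\ x_1,\ldots,x_n).
\]
Give $x_i$ the weight $\lambda v_i$ and $y_i$ the weight $v_i$, so that $M_i$ has weight $\lambda^2v_i$. Lemma~\ref{Lem:Weights} applies with $t=\lambda$ and $g=(M_1,\ldots,M_n,x_1,\ldots,x_n)$. The components of $g^r$ are monomials, hence non-zero, so $\lambda(f)=\lambda$.
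\end{proof}

The next proof combines a known Galois argument (compare \cite{Boyd}) with the invariant cone of Lind \cite{Lind}. It uses Gordan's lemma \cite[\S1.2]{Fulton}: the lattice points in a convex cone spanned by finitely many rational vectors form a finitely generated monoid.

\begin{lemma}\label{Lem:Lind}
For every weak Perron number $\lambda$, there are $n\ge1$ and $v_1,\ldots,v_n>0$ satisfying \eqref{Eq:Eigen}.
\end{lemma}

\begin{proof}
Let $S$ be the set of conjugates of $\lambda$ of modulus $\lambda$, let $m=|S|$ and let $\rho=\lambda^m$. Consider an automorphism $\sigma$ of $\overline{\QQ}$ with $\sigma(\lambda)\in S$. For $\nu\in S$, the relation $\nu\bar\nu=\lambda^2$ gives $|\sigma(\nu)|\,|\sigma(\bar\nu)|=\lambda^2$. Both factors are at most $\lambda$, so $\sigma(\nu)\in S$. Thus $\sigma$ permutes $S$ and fixes $\prod_{\nu\in S}\nu=\pm\rho$. It follows that all conjugates of $\rho$ other than $\rho$ have modulus less than $\rho$.

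Multiplication by $\rho$ on $\QQ(\rho)$ extends to a linear map $T$ of $V=\QQ(\rho)\otimes_\QQ\RR$, which sends the lattice $\ZZ[\rho]$ into itself. Let $\pi\colon V\to\RR$ be the linear form extending the inclusion $\QQ(\rho)\subset\RR$. The eigenvalues of $T$ are the conjugates of $\rho$, they are simple, and $\pi\circ T=\rho\pi$. So there is $e\in V$ with $\pi(e)=1$ such that $\rho^{-r}T^r(u)\to\pi(u)e$ for all $u\in V$.

As $\QQ(\rho)$ is dense in $V$, we can choose finitely many elements of $\QQ(\rho)$, on which $\pi$ is positive, spanning a convex cone $C$ with $e$ in its interior. Applying the above limit to these elements, we find $r\ge1$ with $T^r(C)\subset C$. The monoid $C\cap\ZZ[\rho]$ is then stable under multiplication by $\lambda^{mr}$. By Gordan's lemma, it is generated by finitely many non-zero elements $w_j$, and these are positive real numbers. The numbers $\lambda^iw_j$ with $0\le i<mr$ satisfy \eqref{Eq:Eigen}.
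\end{proof}

\subsection{The smallest dimension}

\begin{proof}[Proof of Theorem~\ref{Thm:Perron}]
The identity realises $\lambda=1$, and Lemmas~\ref{Lem:Double} and~\ref{Lem:Lind} realise every weak Perron number $\lambda>1$.

Automorphisms of $\A^1$ have dynamical degree $1$. An affine-triangular automorphism of $\A^2$ is conjugate to $(X,Y)$ or $(Y,X)$. Its dynamical degree is thus an integer, by the first two rows of Lemma~\ref{Lem:Table} with $Z=z$. In dimension three, Theorem~\ref{Thm:Main} applies, and an irrational $\theta(a,b,c)$ has a negative conjugate. So $n$ is at least $2$, $3$ and $4$ in the three cases. It remains to attain these values.

(1) Apply Lemma~\ref{Lem:Double} to the single number $v_1=1$.

(2) Let $\lambda'$ be the conjugate, so that $-\lambda\le\lambda'<0$. Then $a=\lambda+\lambda'$ and $b=-\lambda\lambda'$ lie in $\NN$, and $\lambda=\theta(a,b,1)$ is realised on $\A^3$ by Theorem~\ref{Thm:Main}.

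(3) Now $0<\lambda'<\lambda$. Put $s=\lfloor\lambda\rfloor$. As $(\lambda-\lambda')^2$ is a positive integer, we have $\lambda'\le\lambda-1<s<\lambda$. The positive numbers $v_1=1$ and $v_2=\lambda-s$ satisfy
\[
\lambda v_1=sv_1+v_2,\qquad \lambda v_2=(\lambda-s)(s-\lambda')\,v_1+(\lambda+\lambda'-s)\,v_2 .
\]
The four coefficients are positive integers, so Lemma~\ref{Lem:Double} realises $\lambda$ on $\A^4$.
\end{proof}

\end{document}
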